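\documentclass[12pt,oneside]{amsart}
\usepackage{hyperref}
\usepackage[a4paper, margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption (Hyp)}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\newcommand{\eps}{\epsilon}
\newcommand{\En}{\mathcal{E}_{\log,p}}
\newcommand{\W}{W^{\log,p}}
\newcommand{\rep}{\pi^{(p)}_{it}}
\newcommand{\dn}{\,\mathrm{d}\nu}

\title[Growth of boundary representations: a short proof]{Growth of boundary representations on log--Sobolev spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boucher and \v{S}pakula proved that the boundary representations of a hyperbolic group $\Gamma$ on $\W(\partial\Gamma)$ grow like the $p$-th root of the length of $g\in\Gamma$. We give a short proof of their theorem, in which both bounds come from integrating a pointwise inequality against a truncated kernel. It needs neither a Sobolev inequality nor Orlicz spaces. The proof also shows that every non-zero vector grows at this rate, which answers a question of theirs in the negative.
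\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A hyperbolic group acts on its boundary, and twisting this action by a suitable power of the Radon--Nikodym derivative makes it isometric on $L^p$. Boucher and \v{S}pakula \cite{BS24} determined how far these \emph{boundary representations} are from being isometric when $L^p$ is replaced by a space of functions with a logarithmic amount of smoothness. The purpose of this note is to give a simpler proof of their result.

\medskip

We keep their setting and notation. In a metric space $(X,\rho)$, the Gromov product is $\langle x,y\rangle_o=\frac12(\rho(o,x)+\rho(o,y)-\rho(x,y))$. Following \cite{NS16}, the space is \emph{strongly hyperbolic} with parameter $\eps>0$ if $\exp(-\eps\langle\cdot,\cdot\rangle_o)$ obeys the triangle inequality for every $o\in X$. In that case the Gromov product has a continuous extension to $X\cup\partial X$, and the same expression is a metric on $\partial X$ \cite[Theorem 4.2]{NS16}.

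\begin{assumption}
The space $(X,\rho)$ is roughly geodesic and strongly hyperbolic with parameter $\eps$, and carries a proper cocompact isometric action of a non-elementary hyperbolic group $\Gamma$. Its boundary $Z=\partial X$ has the metric $d=\exp(-\eps\langle\cdot,\cdot\rangle_o)$, for a fixed $o\in X$. We write $D$ for the Hausdorff dimension of $(Z,d)$, and $\nu$ for the Hausdorff measure in that dimension. This measure is Ahlfors--David regular (cf.~\cite{Coo93}): closed balls of radius $r\leq\diam(Z)$ have measure comparable to $r^D$.
\end{assumption}

Let $1\leq p<\infty$. The space $\W$ consists of those $\phi\in L^p=L^p(Z,\nu)$ for which the energy
\[
\En(\phi)=\iint_{Z^2}\frac{|\phi(\xi)-\phi(\eta)|^p}{d^D(\xi,\eta)}\dn(\xi)\dn(\eta)
\]
is finite, and is normed by $\|\phi|\W\|^p=\|\phi|L^p\|^p+\En(\phi)$. For $t\in\mathbb{R}$, the representation in question is
\[
\rep(g)\phi(\xi)=|(g^{-1})'|^{\frac{D}{p}-it}(\xi)\cdot\phi(g^{-1}\xi),
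\]
where $|g'|(\xi)=\lim_{\eta\to\xi}d(g\xi,g\eta)/d(\xi,\eta)$ is the metric derivative. We abbreviate $\rho(go,o)$ to $|g|$.

\begin{theorem}[{\cite[Theorem 1.1]{BS24}}]\label{thm:main}
Assume \textup{(Hyp)}, and fix $1\leq p<\infty$ and $t\in\mathbb{R}$. Then, as $g$ ranges over $\Gamma$,
\[
\|\rep(g)\mid \W\to \W\|^p\asymp_t 1+|g|.
\]
\end{theorem}

For $p=2$, the energy is, up to a factor, the quadratic form of the logarithmic Laplacian of Gerontogiannis and Mesland \cite{GM23}, who showed that this operator has bounded commutators with the elements of a convex cocompact Kleinian group. Theorem \ref{thm:main} contrasts with the uniform boundedness of the analogous representations on fractional Sobolev spaces \cite{BS23}.

\medskip

The only earlier proof of Theorem \ref{thm:main} that we know is the original one, and it has two substantial parts. The first is a logarithmic Sobolev inequality, proved by a dyadic decomposition into level sets \cite[Section 4]{BS24}. The lower bound is deduced from it by estimating the $L^p\log L$ norm of $\rep(g)\mathbf{1}$. The second, needed for the upper bound, is an estimate of singular integrals involving ratios of metric derivatives \cite[Section 5]{BS24}. These ratios can be exponentially large in $|g|$; they are handled by cutting $Z$ into three regions and estimating integrals over shadows.

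We do without both parts. For the upper bound, the symmetry of the energy allows us to order each pair of points so that the ratio of derivatives is at most $1$. After that, it is enough to know that $\log|(g^{-1})'|$ is Lipschitz with constant $2e^{\eps|g|}$. For the lower bound, we observe that half of the mass of $|\rep(g)\phi|^p$ lies in a set of diameter $O(e^{-\eps|g|})$, and that concentration at scale $r$ costs energy $\log(1/r)$. In both cases the factor $1+|g|$ comes from one elementary integral, Lemma \ref{lem:kernel}.

As the lower bound does not rely on a particular test function, we obtain a little more for free.

\begin{proposition}\label{prop:orbits}
Under the hypotheses of Theorem \ref{thm:main}, every non-zero $\phi\in\W$ satisfies $\|\rep(g)\phi|\W\|^p\asymp_{t,\phi}1+|g|$ for $g\in\Gamma$.
\end{proposition}

This settles \cite[Question 9.1]{BS24}, see Section \ref{sec:p=1}. The logarithmic Sobolev inequality itself is another by-product, see Remark \ref{rem:log-sobolev}.

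\section{Preliminaries}\label{sec:prelim}

\subsection{Setup and notation}
From now on we assume (Hyp), and fix $1\leq p<\infty$ and $t\in\mathbb{R}$. The symbols $\prec$ and $\succ$ denote inequalities up to a positive multiplicative constant, and $\asymp$ means that both hold. The constant may depend on $p$ and on the data in (Hyp); any further dependence is shown by a subscript.

Since $Z$ is infinite and $\nu(Z)$ is finite, we have $D>0$. Thus points are null sets, and none of them is isolated. Regularity also gives
\begin{equation}\label{eq:diam}
\nu(E)\prec\diam(E)^D\qquad\text{for all Borel sets }E\subseteq Z.
\end{equation}

\subsection{Strong hyperbolicity}\label{subsec:hyp}
The formulas in this subsection are standard, cf.~\cite[Section 3]{NS16}. For $g\in\Gamma$ and $\xi\in Z$ put
\[
\lambda=e^{-\eps|g|},\qquad h(\xi)=e^{-\eps\langle\xi,go\rangle_o},\qquad J(\xi)=\frac{\lambda}{h(\xi)^2}.
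\]
We have $\langle\xi,go\rangle_o\leq|g|$, and by continuity $\exp(-\eps\langle\cdot,\cdot\rangle_o)$ obeys the triangle inequality on $X\cup Z$. Applied to the three points $\xi$, $\eta$ and $go$, these facts give
\begin{equation}\label{eq:h}
h(\xi)\geq\lambda,\qquad |h(\xi)-h(\eta)|\leq d(\xi,\eta)\leq h(\xi)+h(\eta).
\end{equation}
Next, expanding the Gromov products shows that for $x,y\in X$
\[
\langle g^{-1}x,g^{-1}y\rangle_o=\langle x,y\rangle_o+|g|-\langle x,go\rangle_o-\langle y,go\rangle_o.
\]
On the boundary this becomes
\begin{equation}\label{eq:conformal}
d(g^{-1}\xi,g^{-1}\eta)=\frac{\lambda\, d(\xi,\eta)}{h(\xi)h(\eta)}=\sqrt{J(\xi)J(\eta)}\,d(\xi,\eta).
\end{equation}
Hence $J=|(g^{-1})'|$. Moreover, on a set where $a\leq J\leq b$, the map $g^{-1}$ multiplies Hausdorff measure by a factor between $a^D$ and $b^D$. Partitioning $Z$ into such sets with $b/a$ close to $1$ gives $\mathrm{d}\nu(g^{-1}\xi)=J(\xi)^D\dn(\xi)$, as in \cite[Lemma 8]{Nic13}. Therefore
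\begin{equation}\label{eq:mass}
\int_E|\rep(g)\phi|^p\dn=\int_{g^{-1}E}|\phi|^p\dn\qquad\text{for all Borel sets }E\subseteq Z.
\end{equation}
In particular, $\rep(g)$ is an isometry of $L^p$.

\subsection{A truncated kernel}
The following is a variant of the usual estimates by annuli, compare \cite[Lemma 2.2]{GM23} and \cite[Lemmas 4.4 and 5.3]{BS24}.

\begin{lemma}\label{lem:kernel}
For all $\alpha>0$, $0<r\leq1$ and $\xi\in Z$,
\[
\int_Z\min\Big(1,\frac{d(\xi,\eta)}{r}\Big)^{\alpha}\,\frac{\mathrm{d}\nu(\eta)}{d^D(\xi,\eta)}\asymp_\alpha 1+\log\frac1r.
\]
\end{lemma}

\begin{proof}
Let $c\leq C$ be the two regularity constants of $\nu$, and define $\theta\in(0,1)$ by $C\theta^D=c/2$. The annuli $\{\eta: \theta^{n+1}<d(\xi,\eta)/\diam(Z)\leq\theta^n\}$, $n\geq0$, partition $Z\setminus\{\xi\}$, and by the choice of $\theta$ the $n$-th one has measure $\asymp\theta^{nD}$. So the integral is $\asymp_\alpha\sum_{n\geq0}\min(1,\theta^n/r)^\alpha$. The number of terms with $\theta^n\geq r$ is $\asymp1+\log(1/r)$, and each of them equals $1$. The others add up to at most $(1-\theta^\alpha)^{-1}$.
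\end{proof}

\section{Basic calculation}\label{sec:upper}

This section contains the upper bound. Like \cite[Proposition 3.1]{BS24}, it separates the variation of $\phi$ from the variation of the metric derivative; the difference is that we first order the two points. (A Lipschitz estimate for $\log|g'|$, of the kind used below, appears in \cite[Section 5]{Nic13}.)

\begin{proposition}\label{prop:upper}
For all $g\in\Gamma$ and $\phi\in\W$,
\[
\En\big(\rep(g)\phi\big)\prec_t\En(\phi)+(1+|g|)\,\|\phi|L^p\|^p.
\]
\end{proposition}

\begin{proof}
Put $z=\frac Dp-it$ and $f=\phi\circ g^{-1}$, so that $\psi=\rep(g)\phi$ equals $J^zf$. By \eqref{eq:conformal} and a change of variables,
\begin{equation}\label{eq:energy}
\En(\phi)=\iint_{Z^2}\big(J(\xi)J(\eta)\big)^{D/2}\,\frac{|f(\xi)-f(\eta)|^p}{d^D(\xi,\eta)}\dn(\xi)\dn(\eta).
\end{equation}
By symmetry, the pairs $(\xi,\eta)$ with $J(\xi)\leq J(\eta)$ account for at least half of $\En(\psi)$. For such a pair, write
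\[
\psi(\xi)-\psi(\eta)=J(\xi)^z\big(f(\xi)-f(\eta)\big)+(e^v-1)\,\psi(\eta),\qquad v=z\log\frac{J(\xi)}{J(\eta)}.
\]
The ordering gives $|J(\xi)^z|^p\leq(J(\xi)J(\eta))^{D/2}$. It also gives $\re v\leq0$, and hence $|e^v-1|\leq\min(2,|v|)$. By \eqref{eq:h},
\[
|v|=2|z|\cdot|\log h(\xi)-\log h(\eta)|\leq 2|z|\,\frac{d(\xi,\eta)}{\lambda}.
\]
Altogether,
\[
|\psi(\xi)-\psi(\eta)|^p\prec_t\big(J(\xi)J(\eta)\big)^{D/2}|f(\xi)-f(\eta)|^p+\min\Big(1,\frac{d(\xi,\eta)}{\lambda}\Big)^p|\psi(\eta)|^p.
\]
Divide by $d^D(\xi,\eta)$ and integrate over these pairs. The first term contributes at most $\En(\phi)$, by \eqref{eq:energy}. In the second we integrate in $\xi$ first, using Lemma \ref{lem:kernel} with $\alpha=p$ and $r=\lambda$. Its contribution is $\prec(1+\eps|g|)\|\psi|L^p\|^p$, and $\|\psi|L^p\|=\|\phi|L^p\|$.
\end{proof}

\section{Concentration}\label{sec:lower}

We turn to the lower bound, which holds for each vector separately.

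\begin{proposition}\label{prop:lower}
If $\phi\in\W$ is non-zero, then $\|\rep(g)\phi|\W\|^p\succ_\phi1+|g|$ for all $g\in\Gamma$.
\end{proposition}

The proof uses an averaged triangle inequality. This device is borrowed from a proof of the fractional Sobolev inequality attributed to Brezis, see \cite[Theorem 2.1.4]{Buc17}. Averages against truncations of $d^{-D}$ also occur in the compactness arguments of \cite[Subsection 3.1]{GM23} and \cite[Section 7]{BS24}.

\begin{lemma}\label{lem:pointwise}
For all $\psi\in L^p$, $0<r\leq1$ and $\xi\in Z$,
\[
\Big(1+\log\frac1r\Big)|\psi(\xi)|^p\prec\int_Z\frac{|\psi(\xi)-\psi(\eta)|^p}{d^D(\xi,\eta)}\dn(\eta)+r^{-D}\|\psi|L^p\|^p.
\]
\end{lemma}

\begin{proof}
Multiply $|\psi(\xi)|^p\prec|\psi(\xi)-\psi(\eta)|^p+|\psi(\eta)|^p$ by $\min(d^{-D}(\xi,\eta),r^{-D})$ and integrate in $\eta$. On the left, apply Lemma \ref{lem:kernel} with $\alpha=D$. On the right, bound the minimum by $d^{-D}(\xi,\eta)$ in the first term and by $r^{-D}$ in the second.
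\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
By \eqref{eq:diam} and the integrability of $|\phi|^p$, there is $R=R(\phi)\geq1$ such that $\int_A|\phi|^p\dn\leq\frac12\|\phi|L^p\|^p$ for every Borel set $A$ of diameter at most $2/R$.

Given $g\in\Gamma$, let $\psi=\rep(g)\phi$ and $E=\{\xi\in Z: h(\xi)\leq R\lambda\}$. By \eqref{eq:h}, the diameter of $E$ is at most $2R\lambda$, so $\nu(E)\prec(R\lambda)^D$. On the other hand, for $\xi,\eta\notin E$, formulas \eqref{eq:h} and \eqref{eq:conformal} give
\[
d(g^{-1}\xi,g^{-1}\eta)\leq\frac{\lambda}{h(\xi)}+\frac{\lambda}{h(\eta)}\leq\frac2R.
\]
Taking $A=g^{-1}(Z\setminus E)$, we conclude from \eqref{eq:mass} that $\int_E|\psi|^p\dn\geq\frac12\|\phi|L^p\|^p$. Now integrate the inequality of Lemma \ref{lem:pointwise}, with $r=\lambda$, over $\xi\in E$:
\[
(1+\eps|g|)\,\|\phi|L^p\|^p\prec\En(\psi)+\lambda^{-D}\nu(E)\,\|\psi|L^p\|^p\prec R^D\,\|\psi|\W\|^p.\qedhere
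\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

As $\rep(g)$ is an isometry of $L^p$, Proposition \ref{prop:upper} gives
\[
\|\rep(g)\phi|\W\|^p\prec_t(1+|g|)\,\|\phi|\W\|^p
\]
for all $g\in\Gamma$ and $\phi\in\W$. This is the upper bound in Theorem \ref{thm:main}. The lower bound is Proposition \ref{prop:lower} for the constant function $\phi=\mathbf{1}$. The same two estimates, for an arbitrary non-zero $\phi$, prove Proposition \ref{prop:orbits}.\qed

\begin{remark}\label{rem:log-sobolev}
Although we did not need the logarithmic Sobolev inequality \cite[Theorem 4.1]{BS24}, it follows from Lemma \ref{lem:pointwise} if $r$ is allowed to depend on the point, as in Brezis's argument. Suppose that $\|\psi|L^p\|=1$. At each $\xi$ with $|\psi(\xi)|\geq1$ take $r=|\psi(\xi)|^{-p/D}$, so that $r^{-D}=|\psi(\xi)|^p$. Integrating over these $\xi$ gives
\[
\int_Z|\psi|^p\log^+|\psi|^p\dn\prec\En(\psi)+1.
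\]
This uses only Lemmas \ref{lem:kernel} and \ref{lem:pointwise}, so it is valid on every bounded Ahlfors--David regular space of positive dimension.
\end{remark}

\section{The case of $p=1$}\label{sec:p=1}

By the change of variables formula, $\pi^{(1)}_0$ preserves integrals, and so it restricts to the space $W^{\log,1}_0$ of functions in $W^{\log,1}$ with integral zero. Boucher and \v{S}pakula asked whether this restriction is uniformly bounded \cite[Question 9.1]{BS24}. Their lower bound leaves this open, because its test function $\mathbf{1}$ lies outside $W^{\log,1}_0$.

\begin{corollary}
We have $\|\pi^{(1)}_0(g)\mid W^{\log,1}_0\to W^{\log,1}_0\|\asymp1+|g|$ for $g\in\Gamma$. In particular, the restriction of $\pi^{(1)}_0$ to $W^{\log,1}_0$ is not uniformly bounded.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} and Proposition \ref{prop:orbits}, it suffices to find one non-zero vector in $W^{\log,1}_0$. Fix $\xi_0\in Z$, and subtract from $d(\xi_0,\cdot)$ its average. The resulting function is Lipschitz, so it has finite energy by Lemma \ref{lem:kernel} with $\alpha=r=1$. It is non-zero in $L^1$, because it is continuous and non-constant and $\nu$ has full support.
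\end{proof}

\end{document}
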